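# Short-Delay Space–Time Codes for the Multiple-Access MIMO Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines, to within one channel use, the least delay at which the optimal Diversity-Multiplexing Tradeoff (DMT) of the Rayleigh fading Multiple-Access Channel (MAC) can be achieved. For $K\ge2$ users with $m$ antennas each and $n$ receive antennas, it is $T_K$ or $T_K-1$, where
$$T_K=\max\left\{m,\;Km-n+2\left\lceil \tfrac{n}{K+1}\right\rceil-1\right\}.$$
It equals $T_K$ if $n\le K+1$ or $n\ge (K+1)m-1$. No joint code design is needed: each user may take any full-rate single-user code with Nonvanishing Determinant (NVD) and multiply it by a fixed generic matrix. If $n\ge (K+1)m-1$, the matrix can be omitted.

Further, the optimal tradeoff at every delay $T\ge m$ is found exactly outside one parity case, in which it is found to within one. Finally, approximately universal codes are shown not to exist for the MAC at any finite delay.

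## I. Introduction

A modern base station serves many devices at once. The devices do not share their messages, often do not know the channel, and increasingly have to deliver short packets with high reliability. The length of a space–time code matters twice in this setting. It fixes the latency, and it multiplies the exponent of the worst-case Maximum-Likelihood (ML) decoding complexity.

For a single transmitter, the situation is well understood. Codes from division algebras achieve the optimal DMT with as many channel uses as there are transmit antennas, and they do so for every fading distribution. Both facts follow from the NVD property.

For several transmitters, the overall code cannot have this property. This raises three questions: what should replace it, how short can an optimal code be, and can one code be optimal for every fading distribution?

### A. Related Work and Contributions

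The optimal MAC-DMT was found by Tse, Viswanath and Zheng [3], using random codes of delay $Km+n-1$. Random lattice codes were treated in [7], and algebraic codes and design criteria in [8], [9]. Pigeonhole arguments then showed that the joint determinants of multiuser lattice codes must decay [10], [11].

This led to the Conditional NVD (CNVD) property, under which a determinant is either zero or bounded from below, and to the explicit codes of [12], whose delay is at least $Km$. Barreal, Hollanti and Markin [1] constructed fast-decodable codes of this kind, and their work is the starting point of this article. For $n\ge(K+1)m-1$, Yona and Feder [13] reached the optimal tradeoff with delay $n+m-1$.

Closest to our approach is the work of Vehkalahti and Lu [14]. They showed that Alamouti and number field codes keep their single-user tradeoffs, which are in general suboptimal, when $n\ge K$. Independent random precoders were tested numerically for integer-forcing receivers in [15].

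The contributions are the following.

- Theorems 1 and 2 show that generically precoded single-user NVD codes achieve the optimal MAC-DMT with delay $T_K$, at all rate tuples. If $n\ge Km$, this delay is at most $2m-1$, whatever the number of users. If $n\ge(K+1)m-1$, the codes are explicit and have delay $m$.
- Theorem 3 shows that no code, linear or not, achieves the optimal tradeoff with delay below $T_K-1$. Delay $T_K$ is necessary if $n\le K+1$ or $n\ge(K+1)m-1$, and hence always for single-antenna users.
- Theorem 4 shows that the same codes are optimal at every delay $T\ge m$, except possibly in one parity case, where they lose at most one unit of diversity.
- Theorem 5 shows that the approximate universality of [4], [5] has no counterpart in the MAC. The unavoidable loss in multiplexing gain is of order $1/T$.

Section II fixes the model. Section III contains the construction and Section IV the converse bounds. Section V treats universality, and Section VI concludes.

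## II. Space–Time Codes

Throughout, $\rho$ is the signal-to-noise ratio, $\|\cdot\|$ the Frobenius norm and $^\dagger$ the Hermitian conjugate. We write $A\lesssim B$ for $A=O(B)$, with a constant independent of $\rho$ and of the code size, and $A\asymp B$ if $A\lesssim B\lesssim A$.

### A. Multiple-Access Channel

The destination observes
$$Y=\sqrt\rho\sum_{k=1}^K H_kX_k+N,$$
where $X_k\in\mathbb C^{m\times T}$, and $H_k\in\mathbb C^{n\times m}$ and $N$ have independent standard complex Gaussian entries. Only the destination knows the $H_k$. For a nonempty set $S$ of users, $H_S$ denotes the matrix $[H_k]_{k\in S}$.

**Definition 1.** A *scheme* of delay $T$ and multiplexing gains $\mathbf r=(r_1,\dots,r_K)$ gives user $k$, for each $\rho$, a code of $\rho^{Tr_k+o(1)}$ matrices of norm $O(1)$. Messages are independent and uniform. The *diversity gain* is $\liminf(-\log P_e/\log\rho)$, where $P_e$ is the error probability of joint ML decoding.

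Put $r_S=\sum_{k\in S}r_k$. We always assume $0<r_S<\min\{|S|m,n\}$ for all $S$. An average power constraint gives the same theory, since one may discard half of each code.

Let $d_{M,n}$ be the piecewise linear function through the points $(i,(M-i)(n-i))$, $0\le i\le\min\{M,n\}$, extended by zero to the right.

**Proposition 1** ([2]). *If $H$ is an $n\times M$ Gaussian matrix and $x>0$, then $\Pr\{\det(I+\rho H^\dagger H)\le\rho^x\}=\rho^{-d_{M,n}(x)+o(1)}$.*

**Proposition 2** ([3]). *No scheme has diversity gain above*
$$d^*(\mathbf r)=\min_S d_{|S|m,n}(r_S),$$
*and this value is achievable if $T\ge Km+n-1$. If all $r_k$ equal some $r\ge n/(K+1)$, then $d^*(\mathbf r)=d_{Km,n}(Kr)$.*

### B. Space–Time Codes from Division Algebras

**Definition 2.** An *NVD family* is a sequence $(\mathcal C_b)_{b\ge1}$ of finite subsets of a fixed ball in $\mathbb C^{m\times T}$, $T\ge m$, such that $2\le|\mathcal C_{b+1}|/|\mathcal C_b|\lesssim1$ and
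$$\det\big((X-X')(X-X')^\dagger\big)\gtrsim|\mathcal C_b|^{-1/T}\qquad\text{for distinct }X,X'\in\mathcal C_b.\tag{1}$$

**Example 1** ([4]). Take an order in a cyclic division algebra of degree $T$ over $\mathbb Q(i)$. It is a lattice in $\mathbb C^{T\times T}$ with a basis $B_1,\dots,B_{2T^2}$, and its nonzero elements satisfy $|\det X|\ge1$. Let $\mathcal C_b$ consist of the first $m$ rows of the matrices $2^{-b}\sum s_iB_i$, with integers $|s_i|\le2^b$.

Before rows are deleted, a nonzero difference has squared determinant at least $2^{-2bT}\asymp|\mathcal C_b|^{-1/T}$ in absolute value. The deleted rows are bounded, so (1) follows from the Hadamard–Fischer inequality.

**Definition 3.** Give each user $k$ an NVD family and a fixed matrix $V_k\in\mathrm{GL}_T(\mathbb C)$. In the *precoded scheme*, user $k$ takes the first code $\mathcal C^{(k)}$ in its family with at least $\rho^{Tr_k}$ elements, and transmits $X_kV_k$ with $X_k\in\mathcal C^{(k)}$.

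The users may all have the same family.

## III. Short-Delay Noncooperative Space–Time Codes

### A. Averaging over the Precoders

Our first lemma is a mean value inequality in the spirit of Siegel's theorem [16]. Its point is that, for an NVD code, it suffices to average over a compact set of matrices acting on one side. Such matrices preserve (1).

**Lemma 1.** *Let $V$ be uniform on a compact subset of $\mathrm{GL}_T(\mathbb C)$ of positive measure. For an NVD family there is a constant $R$ such that, for every code $\mathcal C$ in the family, every $X\in\mathcal C$ and every measurable $f\ge0$,*
$$\mathbb E\sum_{X'\ne X}f\big((X-X')V\big)\lesssim|\mathcal C|\int_{\|Z\|\le R}f(Z)\,dZ.$$

*Proof.* Write $\Delta=X-X'=(\Delta\Delta^\dagger)^{1/2}Q$, where $Q$ has orthonormal rows. Completing $Q$ to a unitary matrix shows that $QV$ is a marginal of a bounded density with bounded support. Hence $\Delta V$ has density $\lesssim\det(\Delta\Delta^\dagger)^{-T}$. This density vanishes at $Z$ unless $\|Z\|\le R$ and
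$$C^{-1}ZZ^\dagger\preceq\Delta\Delta^\dagger\preceq C\,ZZ^\dagger\tag{2}$$
for a fixed constant $C$.

Fix $Z$ for which (2) holds for some $X'$, and put $P=(ZZ^\dagger)^{1/2}$. The points $P^{-1}\Delta$ satisfying (2) lie in a bounded ball of real dimension $2mT$. By (1) and the arithmetic-geometric mean inequality, their mutual distances are
$$\gtrsim\eta:=\big(|\mathcal C|^{1/T}\det(ZZ^\dagger)\big)^{-1/(2m)}.$$
Moreover, $\eta\lesssim1$ by (1) and (2). Their number is therefore $\lesssim\eta^{-2mT}=|\mathcal C|\det(ZZ^\dagger)^T$. Each contributes density $\lesssim\det(ZZ^\dagger)^{-T}$ at $Z$. ∎

Fix the transmitted codewords. For a competing tuple which differs from them exactly at the users in $S$, let $Z_S$ be the stack of the matrices $Z_k=(X_k-X_k')V_k$, $k\in S$. Let the $V_k$ be independent and distributed as in Lemma 1.

Apply the lemma to each user in $S$, bound the indicator of the ball by a multiple of $e^{-\|Z\|^2}$, and evaluate the Gaussian integral. For **every** channel matrix, this gives
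$$\mathbb E\sum_{Z_S}e^{-\rho\|H_SZ_S\|^2/4}\lesssim\frac{\prod_{k\in S}|\mathcal C^{(k)}|}{\det(I+\rho H_S^\dagger H_S)^T}.\tag{3}$$
The precoded scheme thus obeys the random coding bound, while every user keeps the NVD property.

### B. The Achievable Tradeoff

Define
$$e_{s,T}(r)=\min_{sr\le x\le(s-1)m+r}\big[d_{sm,n}(x)+T(x-sr)\big],\qquad D_T(\mathbf r)=\min_S e_{|S|,T}\!\left(\frac{r_S}{|S|}\right).$$
Note that $e_{1,T}=d_{m,n}$ and $D_T\le d^*$.

**Theorem 1.** *Let $T\ge m$, and fix any NVD families. For almost all $(V_1,\dots,V_K)$, the precoded scheme has diversity gain at least $D_T(\mathbf r)$, simultaneously for all $n$ and all $\mathbf r$. If $T=m$, this holds with $V_1=\dots=V_K=I$.*

*Proof.* We first average over the $V_k$ as above. Fix $S$, and put
$$s=|S|,\qquad r=r_S/s,\qquad G=I+\rho H_S^\dagger H_S,\qquad \det G=\rho^x.$$
Let $\mathcal E_S$ be the event that some competitor differing exactly on $S$ is at least as likely as the transmitted tuple. By the Chernoff bound and (3),
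$$\Pr(\mathcal E_S\mid H)\lesssim\min\{1,\rho^{-T(x-sr)}\}.\tag{4}$$

We claim that the channels with $x\ge(s-1)m+r+\varepsilon$ contribute less than any power of $1/\rho$. We may assume $\|H_S\|\le\log\rho$, since the complementary event is that unlikely.

Choose $k\in S$ with $r_k\le r$. Put $W=Z_SQ$, where the $m$ columns of $Q$ form an orthonormal basis of the range of $Z_k^\dagger$. Then
$$\det(W^\dagger W)\ge\det(Z_kZ_k^\dagger)\gtrsim\rho^{-r}.$$
The product of the $m$ smallest eigenvalues of $G$ is at least $\rho^{x-(s-1)m-o(1)}$. By eigenvalue interlacing, $\det(W^\dagger GW)\ge\rho^{\varepsilon-o(1)}$. Hence
$$\rho\|H_SZ_S\|^2\ge\operatorname{tr}(W^\dagger GW)-O(1)\ge\rho^{\varepsilon/m-o(1)}.$$
There are only polynomially many competitors, so the claim follows.

Divide the remaining range of $x$ into intervals of length $\varepsilon$, combine (4) with Proposition 1, and let $\varepsilon\to0$. This gives $\Pr(\mathcal E_S)\le\rho^{-e_{s,T}(r)+o(1)}$. The averaged error probability therefore has exponent at least $D_T(\mathbf r)$.

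To fix the precoders, let $P(V;b,\ell)$ be the error probability with code indices $b=(b_1,\dots,b_K)$ at $\rho=2^\ell$. The sum
$$\sum_{b,\ell}\frac{P(V;b,\ell)}{(\ell b_1\cdots b_K)^2\,\mathbb E P(V;b,\ell)}$$
has finite mean, so it is almost surely finite. Since $b_k=O(\log\rho)$, almost every $V$ loses at most a power of $\log\rho$ against the average. Intermediate values of $\rho$ are covered because the ML error probability of a fixed code decreases with $\rho$. Finally, there are countably many $n$, and countably many compact sets exhaust $\mathrm{GL}_T(\mathbb C)$.

Now let $T=m$. Take independent $A_k$, uniform among the matrices with singular values in $[1,2]$. Given $A_k$, the density of $H_kA_k$ is at least $4^{-mn}$ times that of $H_k$. The error probability without precoding is therefore at most a constant times the average error probability of the codes $A_k\mathcal C^{(k)}$.

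For square matrices, (1) is invariant under transposition. Lemma 1 thus applies to multiplication on the left, and the averaged bound follows as before with $Z_k=A_k(X_k-X_k')$. ∎

### C. Reaching the Optimal Tradeoff

For $s\ge2$, put
$$J_s=\left\lceil\frac n{s+1}\right\rceil,\qquad T_s=\max\{m,\;sm-n+2J_s-1\}.$$

**Lemma 2.** *We have $T_s\le sm$ and $T_s\le T_{s+1}$. If $T_s>m$, then $n<(s+1)m-1$, and so $J_s\le m$. In particular, $T_K\le2m-1$ if $n\ge Km$.*

*Proof.* The first claim follows from $2\lceil n/3\rceil-1\le n$. If $J_s>m$, then $n\ge(s+1)(J_s-1)+1$ gives
$$sm-n+2J_s-1\le sm-(s-1)(J_s-1)\le m.$$
The values $n=(s+1)m-1$ and $n=(s+1)m$ give $T_s=m$ by substitution.

For monotonicity we may thus assume $n\le(s+1)m$. Then $J_s-J_{s+1}$ is zero if $m=1$, and at most $\lceil m/4\rceil\le m/2$ otherwise. ∎

The next lemma describes when a joint error event can dominate. For a given $M$, write $c(y)=d_{M,n}(M-y)$. For $\max\{0,M-n\}\le y\le M$,
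$$c(y)=q(y)+(n-M)y,\qquad q(y)=y^2+\{y\}(1-\{y\}),$$
where $\{y\}$ is the fractional part. The function $q$ is the linear interpolation of the squares, and is convex.

**Lemma 3.** *Let $s\ge2$, $T\ge m$, $M=sm$, $0<r<\min\{m,n/s\}$ and $U=M-sr$. Suppose that*
$$e_{s,T}(r)<\min\{d_{m,n}(r),\,d_{M,n}(sr)\}.$$
*Then $T<T_s$, and $e_{s,T}(r)=c(y)+T(U-y)$ for an integer $y$ with*
$$\max\{1,M-n\}\le y<U,\qquad TU<M\min\{y,T\},\qquad T\le n-M+2y.$$
*Moreover, $y=M-n$ or $T\ge n-M+2y-1$.*

*Proof.* Put $u=m-r=U/s$. By definition, $e_{s,T}(r)$ is the minimum of $c(y)+T(U-y)$ over $[u,U]$. Let $y$ be the largest minimizer. By hypothesis $y<U$, so the right derivative of $c$ at $y$ exceeds $T$. In particular, $y\ge M-n$.

Consider the concave function
$$\varphi(v)=c(y)+T(sv-y)-q(v)-(n-m)v.$$
We have $\varphi(u)=e_{s,T}(r)-d_{m,n}(r)<0$ and $\varphi(y)=(T-m)(s-1)y\ge0$. Hence $y>u$, so $y$ is a breakpoint of $c$ and thus an integer. Comparing $T$ with the two slopes of $c$ at $y$ gives $T\le n-M+2y$ and the last assertion.

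Let $L$ be an integer in $[m,M]$ with $L\le T$ or $L=M$. Put $v=my/L$ and $\beta=n+y+v-L-m$. Then $T(sv-y)\ge y(M-L)$, and expanding gives
$$\varphi(v)\ge(y-v)\beta-\{v\}(1-\{v\}).$$
Modulo $1$, we have $\beta\equiv v$ and $y-v\equiv-v$. Since $y\ge v$, the right side is nonnegative whenever $\beta\ge0$. By concavity,
$$\beta\ge0\ \Longrightarrow\ u<v.\tag{5}$$

Take $L=M$. Then $v=y/s<u$, so $\beta<0$. This says that $y<M-n+n/(s+1)$, that is, $y\le M-n+J_s-1$. Therefore
$$T\le n-M+2y\le M-n+2J_s-2<T_s\le M.$$

Now take $L=T$. Since $n\ge M+T-2y$, we get $\beta\ge M-m-y(1-m/T)\ge0$. By (5), $TU<My$. Also $TU<MT$, since $U<M$. ∎

**Theorem 2.** *If $T\ge T_K$, then $D_T=d^*$. Thus the schemes of Theorem 1 achieve the optimal MAC-DMT at all rate tuples. If $n\ge(K+1)m-1$, any $m\times m$ NVD families achieve it without precoding.*

*Proof.* Suppose $e_{s,T}(r)<d^*(\mathbf r)$ for some $S$, where $s=|S|$ and $r=r_S/s$. Then $s\ge2$. Some user in $S$ has $r_k\ge r$, so $d^*(\mathbf r)\le\min\{d_{m,n}(r),d_{sm,n}(sr)\}$. Lemmas 3 and 2 give $T<T_s\le T_K$, a contradiction. In the last case of the theorem, $T_K=m$. ∎

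**Example 2.** If $K$ users with two antennas all transmit the Golden code [6], they achieve the optimal MAC-DMT as soon as $n\ge2K+1$. The table compares delays for several systems.

| $(K,m,n)$ | Random codes [3] | $Km$ | $T_K$ |
|---|---|---|---|
| $(2,2,5)$ | 8 | 4 | 2 |
| $(8,2,17)$ | 32 | 16 | 2 |
| $(8,2,16)$ | 31 | 16 | 3 |
| $(8,2,8)$ | 23 | 16 | 9 |
| $(8,1,4)$ | 11 | 8 | 5 |

**Remark 1.** Full-rank lattice codes of delay $Km$ carry $2K^2m^2$ real symbols in total. For $n\ge(K+1)m-1$, Theorem 2 needs only $2Km^2$. The exponent of the exhaustive ML search is thus divided by $K$, with no loss in the tradeoff.

## IV. Lower Bounds on the Delay

### A. Two Cooperative Bounds

Consider any scheme, of any delay $T\ge1$, with diversity gain $d$. Fix $S$, reveal the other messages to the destination, and stack the codewords of the users in $S$. Put $M=|S|m$ and $U=M-r_S$, and absorb $\sqrt\rho$ into the codewords.

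We obtain a code $\mathcal C$ of $\rho^{T(M-U)+o(1)}$ matrices in $\mathbb C^{M\times T}$, of norm $O(\sqrt\rho)$, with $P_e\le\rho^{-d+o(1)}$. Codewords keep their labels under projections. We write
$$\Delta=X-X',\qquad \delta(\Delta)=\det(I+\Delta^\dagger\Delta).$$

**Lemma 4.** *Fix $R$ and $H$. If a fraction $p$ of the codewords $X$ admit some $X'\ne X$ with $\|H\Delta\|\le R$, then the error probability given $H$ is $\gtrsim p$, with a constant depending only on $R$.*

*Proof.* A graph without isolated vertices has a spanning forest of stars, each with at least two vertices. Within the stars we can pair up at least two thirds of the codewords in question, at received distance at most $2R$. For any decoder, the two error probabilities in a pair sum to at least a positive constant. ∎

The first bound uses a stopping time of Calderón–Zygmund type.

**Proposition 3.** *We have $d\le T(n-r_S)$.*

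*Proof.* The Gaussian density is bounded below on the centered unit cube of $\mathbb C^M$. We may therefore take the rows of $H$ to be uniform on this cube.

Let $K_\Delta$ be the set of $h$ in the cube with $\|h\Delta\|\le1$. The singular value decomposition gives
$$\operatorname{vol}K_\Delta\asymp\delta(\Delta)^{-1}\gtrsim\rho^{-T}.$$
It also shows that the relative volume of $K_\Delta$ in any subcube of side $\ell$ is
$$\lesssim\det(I+\ell^2\Delta^\dagger\Delta)^{-1}\lesssim\ell^{-2T}\operatorname{vol}K_\Delta.\tag{6}$$

Write $r_S=i+f$ with $i$ an integer and $0<f\le1$. Fix the first $i$ rows, and classify the codewords by the unit cube containing their image under these rows. There are $O(\rho^{Ti})$ classes, so half of the code lies in classes $\mathcal A$ of size at least $\rho^{Tf-o(1)}$.

Fix such a class, let $h$ be the next row, and put
$$L(X,h)=\frac1{|\mathcal A|-1}\sum_{X'\in\mathcal A\setminus\{X\}}\frac{\mathbf 1\{h\in K_\Delta\}}{\operatorname{vol}K_\Delta}.$$
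For $\ell=1,\frac12,\dots,\ell_0$, where $\ell_0\asymp\rho^{-1/2}$, let $L_\ell$ be the average of $L(X,\cdot)$ over the dyadic cube of side $\ell$ containing $h$. These averages form a martingale with $L_1=1$.

If $K_\Delta$ meets that cube, then $\|h\Delta\|\le R_\ell:=C\ell\sqrt\rho$, for a fixed large $C$. Let $N_\ell$ count the $X'\ne X$ in $\mathcal A$ satisfying this inequality. By (6),
$$L_\ell\lesssim\frac{N_\ell}{|\mathcal A|\,\ell^{2T}}.$$

Call $X$ *isolated* if $N_{\ell_0}=0$. For fixed $h$, a ball of radius $R_\ell$ contains $O(R_\ell^{2T})$ images of isolated codewords. Put $\lambda=\max\{2,C_0\rho^T/|\mathcal A|\}$. If $C_0$ is large, then $L_\ell\ge\lambda$ implies that at least $R_\ell^{2T}$ nonisolated codewords have their image within $R_\ell$ of $hX$. By double counting, the number of isolated $X$ with $L_\ell\ge\lambda$ is at most a constant times the number of nonisolated codewords.

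Stop the martingale when it first reaches $\lambda$, or else at $\ell_0$. The stopped value has mean $1$ and is at most $4^M\lambda$. It is positive only if $X$ is nonisolated or some $L_\ell\ge\lambda$. For uniform $X\in\mathcal A$, it follows that
$$\Pr\{X\text{ is nonisolated}\}\gtrsim\frac1{\lambda\log\rho}\ge\rho^{-T(1-f)-o(1)}.$$

Given a difference $\Delta$ witnessing this event, each of the remaining $n-i-1$ rows lies in $K_\Delta$ with probability $\gtrsim\rho^{-T}$. Lemma 4 completes the proof. ∎

The second bound combines the pigeonhole argument behind the rank-metric Singleton bound [17] with Finner's inequality [18]. We use the latter in the following form. If events $B_\nu$ are determined by independent variables, and each variable affects at most $p$ of them, then $\Pr(\bigcap B_\nu)\le\prod\Pr(B_\nu)^{1/p}$.

**Proposition 4.** *Let $y$ be an integer with*
$$\max\{0,M-n\}<y\le U,\qquad TU<M\min\{y,T\},\qquad T\le n-M+2y-1.$$
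*Then $d\le c(y)+T(U-y)$.*

*Proof.* **Step 1: collisions.** Let $0=E_0\subset E_1\subset\dots\subset E_M$ be a uniformly random flag in $\mathbb C^M$. Write $\operatorname{dist}(\Delta,E)$ for the norm of the part of $\Delta$ whose columns are orthogonal to $E$. Fix a large constant $R$.

For $z=i+f$, with $i$ an integer and $0<f\le1$, say that $X$ *collides at level $z$* if some $X'\ne X$ satisfies
$$\operatorname{dist}(\Delta,E_{i+1})\le R,\qquad\operatorname{dist}(\Delta,E_i)\le R\rho^{f/2}.$$

Order the eigenvalues of $H^\dagger H$ increasingly, choosing a random basis of its kernel. The eigenvectors give a uniform flag, independent of the eigenvalues. By the Wishart density [2], with probability $\gtrsim\rho^{-c(z)}$ the first $i$ eigenvalues are at most $\rho^{-1}$, the next is at most $\rho^{-f}$, and all are at most $1$. A collision then gives $\|H\Delta\|=O(1)$. By Lemma 4,
$$\Pr\{X\text{ collides at level }z\}\le\rho^{c(z)-d+o(1)},\tag{7}$$
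uniformly in $z$.

**Step 2: a subcode.** Put $t=\min\{y,T\}$ and $j=T-t$. Let $M'$ be the least integer for which $a:=M't-TU$ is positive. Then $a\le t$ and $\max\{y,T\}<M'\le M$. With $x=M'-y$, we have
$$x\ge j,\qquad tx=T(U-y)+a+tj.\tag{8}$$

Let $\sigma$ range over the multiples of $1/\log\rho$ in $[0,(a+tj)/T)$. Since $t(j+1)/T\le\min\{t,j+1\}$, all these values satisfy
$$\sigma<y,\qquad\sigma<j+1\le y-M+n.\tag{9}$$

Given $E_{M'}$, classify the codewords by the unit cube containing their part orthogonal to $E_{M'}$. Half of the code lies in classes of size at least $\rho^{T(M'-U)-o(1)}$. Divide (7), at $z=y-\sigma$, by $\rho^{c(z)}$, sum over the $O(\log\rho)$ values of $\sigma$, and apply Markov's inequality.

We obtain a choice of $E_{M'}$ and a set $\mathcal A$, comprising at least half of one such class, for which
$$\Pr\{X\text{ collides at level }y-\sigma\mid E_{M'}\}\le\rho^{c(y-\sigma)-d+o(1)}\tag{10}$$
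for every $X\in\mathcal A$ and every $\sigma$. Project $\mathcal A$ onto $E_{M'}\cong\mathbb C^{M'}$. This changes differences by $O(1)$.

**Step 3: many close pairs.** Let $F$ be a uniformly random $T\times j$ matrix with orthonormal columns. Classify $\mathcal A$ by the unit cube containing $XF$, using a single class if $j=0$. There are $O(\rho^{M'j})$ classes, so half of $\mathcal A$ lies in classes of size at least $\rho^{a-o(1)}$.

Choose $X$ uniformly from the union of these classes, and $X'\ne X$ uniformly from its class. Let $w(X,X')$ be the resulting law, averaged over $F$. Then
$$\sum_{X'}w(X,X')\le\frac2{|\mathcal A|},\qquad w(X,X')\le\frac{\rho^{-a+o(1)}}{|\mathcal A|}\,\delta(\Delta)^{-j}.\tag{11}$$
For the second inequality, realize $F$ as the polar factor of a Gaussian matrix $G$, so that it is independent of $G^\dagger G$. Then
$$\Pr\{\|\Delta F\|=O(1)\}\lesssim\mathbb Ee^{-\|\Delta G\|^2}=\delta(\Delta)^{-j}.$$

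On the support of $w$, all but the $t$ largest singular values of $\Delta$ are bounded, so $\delta(\Delta)\lesssim\rho^t$. For these $\Delta$ and a suitable constant $R_0$,
$$\pi(\Delta):=\Pr\{\operatorname{dist}(\Delta,E_y)\le R_0\}\gtrsim\delta(\Delta)^{-x}.\tag{12}$$

To see this, realize $E_y$ as the kernel of an $x\times M'$ Gaussian matrix, written in the left singular basis of $\Delta$. Require each of its first $t$ columns to have norm at most $(1+s_i)^{-1}$, where $s_i$ is the corresponding singular value. Require the other $M'-t\ge x$ columns to form a block with singular values in $[1,2]$. This event has probability $\gtrsim\delta(\Delta)^{-x}$ and implies the one in (12).

Let $Z$ count the $X'\in\mathcal A\setminus\{X\}$ with $\operatorname{dist}(\Delta,E_y)\le R_0$. For independent uniform $X\in\mathcal A$ and $E_y$, the variable
$$L=|\mathcal A|\sum_{X'}w(X,X')\,\frac{\mathbf 1\{\operatorname{dist}(\Delta,E_y)\le R_0\}}{\pi(\Delta)}$$
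has mean $1$. By (8), (11) and (12), we have $L\lesssim\rho^{tx}$ and $L\le\rho^{T(U-y)+o(1)}Z$. Therefore
$$\mathbb E\min\{Z,\rho^{a+tj}\}\ge\rho^{-T(U-y)-o(1)}.$$
It follows that, for one of our values of $\sigma$,
$$\Pr\{Z\ge\rho^{T\sigma}\}\ge\rho^{-T(U-y+\sigma)-o(1)}.\tag{13}$$

**Step 4: clusters force collisions at a lower level.** Fix a large constant $C_1$. If $\rho^{T\sigma}\le e^TC_1$, then (10) and (13) already give $d\le c(y)+T(U-y)+o(1)$, because $Z\ge1$ implies a collision at level $y$. Otherwise, lower $\sigma$ by a bounded number of steps, so that (13) holds for the event $Z\ge C_1\rho^{T\sigma}$. Put $k=\lfloor\sigma\rfloor$.

Let $E_y$ be spanned by independent Gaussian vectors $g_1,\dots,g_y$ in $E_{M'}$. Their $y$ cyclic orderings give $y$ flags ending in $E_y$. A collision at level $y-\sigma$ for one of these flags depends only on its first $y-k$ vectors.

Classify $\mathcal A$ by unit cubes orthogonal to $E_y$. Call a class *heavy* if it has at least $C_2\rho^{T\sigma}$ elements. If $C_1$ is large in terms of $C_2$, every $X$ with $Z\ge C_1\rho^{T\sigma}$ lies in a class within bounded distance of a heavy one. Light classes are smaller than heavy ones, so the number of such $X$ is at most a constant times the number of codewords in heavy classes.

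For each of the $y$ flags, a class can be cut into $O(\rho^{T\sigma})$ parts such that codewords in the same part collide at level $y-\sigma$. Indeed, use unit cubes in the last $k$ directions of $E_y$, and cubes of side $\rho^{(1-\sigma+k)/2}$ in the preceding direction. If $C_2$ is large, at least half of each heavy class therefore collides for **all** $y$ flags.

Each $g_i$ affects $y-k$ of these collision events. Finner's inequality and (10) give
$$\Pr\{Z\ge C_1\rho^{T\sigma}\}\le\rho^{(c(y-\sigma)-d)\,y/(y-k)+o(1)}.$$
Comparing with (13), we obtain
$$d\le c(y-\sigma)+T(U-y)+T\sigma\,\frac{y-k}y+o(1).\tag{14}$$

By (9) and the hypothesis on $T$, the slopes of $c$ on $[y-\sigma,y]$, read from right to left, are at least $T,T-2,\dots,T-2k$. Hence
$$c(y)-c(y-\sigma)\ge k(T-k+1)+(\sigma-k)(T-2k)\ge\sigma(T-k).$$
If $k\ge1$, then $j\ge1$ by (9), so $T>y$. Thus $T-k\ge T(y-k)/y$ in every case, and (14) proves the proposition. ∎

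### B. The Minimal Delay

Let $T_{\min}$ be the least delay at which $d^*(\mathbf r)$ is achievable for all $\mathbf r$.

**Theorem 3.** *For all $K\ge2$, $m$ and $n$,*
$$T_K-1\le T_{\min}\le T_K.$$
*If $n\le K+1$ or $n\ge(K+1)m-1$, then $T_{\min}=T_K$.*

*Proof.* The upper bound is Theorem 2. If $T<m$, Proposition 3 for a single user gives $d\le Tn$, whereas $d^*(\mathbf r)\to mn$ as $\mathbf r\to0$. Thus $T_{\min}\ge m$, which settles the case $T_K=m$.

Suppose $m\le T<T_K$. Take $M=Km$ and
$$y=M-n+J_K-1=T_K-J_K,$$
which is positive by Lemma 2. Choose equal rates with $U=y+\varepsilon$. For small $\varepsilon>0$ they exceed $n/(K+1)$, so Proposition 2 gives
$$d^*(\mathbf r)=c(y)+T_K\varepsilon.$$

If $n\le K+1$, then $y=M-n$ and $c(y)=0$. Proposition 3 gives $d\le T\varepsilon<d^*(\mathbf r)$.

Otherwise $y>M-n$. Suppose $T\le T_K-2=n-M+2y-1$. Since $T<M$ and $y<M$, Proposition 4 applies for small $\varepsilon$. It gives $d\le c(y)+T\varepsilon<d^*(\mathbf r)$. ∎

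**Theorem 4.** *For $T\ge m$, the best diversity gain at delay $T$ lies between $D_T(\mathbf r)$ and $D_T(\mathbf r)+1$. It equals $D_T(\mathbf r)$ for all $\mathbf r$, unless some $s\in\{2,\dots,K\}$ satisfies*
$$sm-n+2\le T<T_s\qquad\text{and}\qquad sm+n+T\ \text{is even}.$$

*Proof.* The lower bound is Theorem 1. If $D_T(\mathbf r)=d^*(\mathbf r)$, Proposition 2 gives equality. Otherwise Lemma 3 applies to a minimizing set $S$, and $D_T(\mathbf r)=c(y)+T(U-y)$.

If $y=M-n$, Proposition 3 gives equality. If $y>M-n$ and $T=n-M+2y-1$, Proposition 4 does.

The remaining case is $y>M-n$ and $T=n-M+2y$, which is the stated exception. Here $c$ has slope $T+1$ on $[y,y+1]$. If $U<y+1$, Proposition 2 gives $d\le c(U)\le D_T(\mathbf r)+1$. If $U\ge y+1$, Proposition 4 at $y+1$ gives $d\le D_T(\mathbf r)+1$. ∎

**Example 3.** The exception never occurs for $m=1$, so the tradeoff for single-antenna users is determined at every delay. For $n\le K$ and equal rates $r$, it is
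$$\min\big\{n(1-r),\ \min\{T,K-n+1\}\,(n-Kr)\big\}.$$

**Remark 2.** Full rate and the CNVD property alone do not imply optimality. Let $K=2$ and $m=n=1$, and let both users send uncoded QAM over any number of channel uses. Before scaling, all Gram determinants of differences are integers, so the CNVD property holds. The error probability, however, is at least that of a single channel use. Proposition 3 then gives
$$d\le1-2r<\min\{1-r,\,2-4r\}=d^*(r,r),\qquad 0<r<\tfrac12.$$
The sufficiency statement recalled in [1, Sec. IV-A] therefore needs further hypotheses.

## V. Approximate Universality

We now drop the Rayleigh assumption. For $g>0$, let $\mathcal H_g(\rho)$ be the set of channels with $\|H_k\|\le1$ for all $k$ and
$$\det(I+\rho H_S^\dagger H_S)\ge\rho^{r_S+g}\qquad\text{for all }S.$$

**Definition 4.** A scheme is *$g$-universal* if its error probability decays faster than every power of $\rho$, uniformly on $\mathcal H_g(\rho)$.

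Approximate universality in the sense of [5] requires this for every $g>0$. For one user, NVD codes have this property [4], [5].

**Theorem 5.** *Let $K\ge2$.*

1. *For all $m,n,T$ and every $0<g<1/(T+1)$, there is a nonempty open set of rate tuples at which no scheme of delay $T$ is $g$-universal.*
2. *Let $T\ge m$ and $g>Kmn/T$. For every $\mathbf r$, the precoded scheme built from Example 1 is $g$-universal for almost all precoders.*

*Proof.* 1) We adapt the pigeonhole argument of [10] to arbitrary codes. Take $r_1=1-u$ with $g<u<1/(T+1)$, and $r_2+\dots+r_K<u-g$.

Consider the channels in which only the top left entry $h_k$ of each $H_k$ is nonzero, with
$$h_k=1\quad(k\ne2),\qquad\rho^{u-1}\le|h_2|^2\le1.$$
They all belong to $\mathcal H_g(\rho)$. Suppose the scheme is $g$-universal. For large $\rho$, no two message tuples can then be at received distance at most $1$ on such a channel, since there are only polynomially many tuples.

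Only the first rows of the codewords matter. Scale them by $\sqrt\rho$. The rows of user 1 are $1$-separated. Taking $|h_2|^2=\rho^{u-1}$ shows that user 2 has a difference $v$ with $\|v\|^2\ge\rho^{1-u}$.

Cover the ball containing the rows of user 1 by $O(\rho^T/\|v\|^2)$ cells, each of diameter at most $\|v\|$ along $\mathbb Cv$ and at most $1/2$ orthogonally to it. Some cell contains
$$N_0\ge\rho^{-Tu-o(1)}\|v\|^2\longrightarrow\infty$$
rows. Their projections onto the real plane $\mathbb Cv$ are $1/2$-separated, so two of them are $\gtrsim\sqrt{N_0}$ apart.

The difference of these two rows is $-hv+e$, with $\|e\|\le1/2$ and $\rho^{-Tu-o(1)}\le|h|^2\le1$. Since $Tu<1-u$, the choice $h_2=h$ is allowed. It puts two message tuples at received distance $\|e\|$, a contradiction.

2) It suffices to treat $\rho=2^\ell$, since a bounded change of $\rho$ can be absorbed into $H$ and changes the code indices by $O(1)$. In Example 1, the differences of $\mathcal C_b$ lie in $2\mathcal C_{b+1}$. Apply (3) to the zero codeword of these larger codes, with $\rho^{1-\varepsilon}$ in place of $\rho$.

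For fixed $H\in\mathcal H_g(\rho)$, the probability that some nonzero difference satisfies $\rho\|H_SZ_S\|^2\le\rho^\varepsilon$ is then $\lesssim\rho^{-Tg+\varepsilon KmT}$. The set $\mathcal H_g(\rho)$ contains a $\rho^{-1/2}$-net with $O(\rho^{Kmn})$ points. For small $\varepsilon$, the union bound over this net is summable in $\ell$.

Passing to the nearest net point changes received distances by $O(1)$. By the Borel–Cantelli lemma, almost surely the minimum received distance is eventually $\gtrsim\rho^{\varepsilon/2}$ on all of $\mathcal H_g(\rho)$. The Gaussian tail bound gives $g$-universality. ∎

## VI. Conclusions

Under Rayleigh fading, the NVD property of the individual users, together with generic precoding, replaces any joint determinant criterion. It yields fixed linear codes which achieve the optimal MAC-DMT within one channel use of the least possible delay. With at least $(K+1)m-1$ receive antennas, the known single-user codes are optimal as they stand. For arbitrary fading, on the other hand, every finite delay forces a loss in rate at some rate tuples.

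Two points are not settled here. For $K+1<n<(K+1)m-1$, our bounds do not decide between $T_K-1$ and $T_K$, because of the parity case in Theorem 4. For $T>m$, almost all precoders work, but we have not exhibited explicit ones.
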